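\documentclass[10pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\e}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{notes}{Notes}
\newtheorem*{datum}{Datum}

\begin{document}
\title{Additive congruences in small cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study additive polynomial congruences of degree $k$, with invertible leading coefficients, to an arbitrary modulus $q$. With $k^2+k+1$ or more variables, the solutions are shown to be equidistributed at the optimal scale $q^{1/k}$. We then determine, up to an additive error $O(k)$, how many variables guarantee a solution in every cube at that scale.
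\end{abstract}

\maketitle

\section*{Introduction}
An additive congruence of degree $k\geq 2$ has the shape
\begin{align}\label{eq: main}
f_1(x_1)+\dots+f_n(x_n)\equiv c \pmod q
\end{align}
where $q\geq 1$ and $c$ are integers, and $f_1,\dots,f_n\in \Z[x]$ have degree $k$. Deciding whether \eqref{eq: main} is soluble is the local part of Waring's problem for polynomials, studied by Hua and by Mit'kin; see \cite[Sec.3]{CKOSW} for an account. A finer question, in the tradition of Baker \cite{Ba} and Schmidt \cite{Sch}, asks where the solutions lie.

By a \emph{cube of side $B$} we mean a product of $n$ intervals, each made of $B$ consecutive integers. When $nB^k<q$, the form $x_1^k+\dots+x_n^k$ has no zero modulo $q$ in the cube $[1,B]^n$. So $q^{1/k}$ is the smallest scale at which every cube can be expected to contain a solution.

Some non-degeneracy is needed. We call a polynomial of degree $k$ \emph{admissible} modulo $q$ if its leading coefficient is coprime to $q$. Following \cite{CKOSW}, we call it \emph{standard} if, in addition, it is non-constant as a function modulo each prime dividing $q$. The congruence \eqref{eq: main} is admissible, or standard, if all the $f_i$ are. Our problem is the following: how many variables does it take for every standard congruence, to every modulus, to have a solution in every cube of side $O_k(q^{1/k})$?

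There is an obvious lower bound. The \emph{Waring number} $G(k)$ is the least $n$ for which every standard congruence of degree $k$ in $n$ variables is soluble at all. We show that this lower bound is the answer for $k\geq 8$, and we evaluate it up to a small error. The outcome depends on the binary expansion of $k$. Let $s(k)$ be the sum of the binary digits of $k$, and put
\begin{align*}
\kappa=\begin{cases} k & \textrm{ if } k \textrm{ is a power of } 2,\\ k-s(k) & \textrm{ otherwise.}\end{cases}
\end{align*}

\begin{theorem*}
For each $k\geq 2$ there are constants $C=C(k)$ and $\theta=\theta(k)>0$ for which the following hold.
\begin{itemize}
\item[\textsc{(i)}] Assume \eqref{eq: main} is admissible, and $n\geq k^2+k+1$. If \eqref{eq: main} is soluble, then it has a solution in every cube of side $B\geq Cq^{1/k}$. Moreover, if it has $N$ solutions modulo $q$, then the number of solutions in a cube of side $B\geq q^{1/k}$ is
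\[N\:(B/q)^n\:\Big(1+O_{k,n}\big((q/B^k)^\theta\big)\Big).\]
\item[\textsc{(ii)}] Item \textsc{(i)} fails with $(\frac{1}{16}-o(1))k^2$ variables, even for standard congruences.
\item[\textsc{(iii)}] Let $k\geq 8$. The least $n$ such that every standard congruence in $n$ variables has a solution in every cube of side $B\geq Cq^{1/k}$ is exactly $G(k)$. For $k\geq 100$ we have
\[2^\kappa-1\leq G(k)\leq 2^\kappa+3k.\]
\end{itemize}
\end{theorem*}

Item \textsc{(i)} is the content of Theorems~\ref{thm: equi} and~\ref{thm: exist}. Its analytic side, a moment estimate for Weyl sums and the resulting count, occupies Sections~\ref{sec: weyl} and~\ref{sec: count}. Its local side, in Sections~\ref{sec: mixed} and~\ref{sec: series}, is a gap principle: the singular series is either zero or bounded away from zero, uniformly in the modulus and in the polynomials. Item \textsc{(ii)} comes from Proposition~\ref{prop: example}. Item \textsc{(iii)} combines Theorem~\ref{thm: waring} and Corollary~\ref{cor: final}. We do not compute $C$ or $\theta$.

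The closest earlier result is that of Cochrane, Kydoniatis, Ostergaard, Spencer and Wilson \cite[Thm.1.1]{CKOSW}. They prove that a standard congruence has a solution in every cube of side $c(\e,k)\,q^{1/k+\e}$ provided that
\[n>\max\big\{\tfrac{4}{3}\,k^4\,2^{38k/17},\; 4k(k-1)/\e\big\}.\]
Note that $2^{38/17}\approx 4.71$. At the scale $q^{1/k}$ itself, the work described in the introduction of \cite{CKOSW} shows that some number of variables, depending only on $k$, suffices. That work gives no value for this number, though for monomials it reaches the explicit side $\max\{q^{1/k},k\}$. For monomials to a prime modulus, and the cube at the origin, Cochrane, Ostergaard and Spencer \cite{COS} reach the scale $q^{1/k}$ with $n>\frac{3}{2}(k^2+k+2)$.

The factor $2^{38k/17}$ enters \cite{CKOSW} through a uniform estimate for complete exponential sums. An example of Hua shows that the saving in such an estimate can be as small as about $4^{-k}$. We use no estimate of this kind. By item \textsc{(i)}, exponentially many variables are needed only to make \eqref{eq: main} soluble, and quadratically many are enough to locate the solutions.

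As for the Waring number, Mit'kin's results give $G(k)\leq (k-1)2^{k+1}$ for all $k$, and $G(k)\leq 2^k$ for large $k$. Hua's example shows that the latter bound is sharp when $k$ is a power of $2$ \cite[Secs.3, 8]{CKOSW}. Item \textsc{(iii)} gives the asymptotic size for all the other degrees. It can be as small as about $2^k/k$.

\section{Preliminaries}\label{sec: prelim}
We write $e(t)=\exp(2\pi i t)$ and $e_q(t)=e(t/q)$, and $\|t\|$ is the distance from $t$ to $\Z$. When a prime $p$ is understood, $v$ denotes the $p$-adic valuation. Throughout, we put
\[n_0=k^2+k+1.\]

\subsection{Exponential sums} We quote three known estimates. The first is Vinogradov's mean value theorem above the critical exponent, where it holds without a factor $B^\e$.

\begin{lem}[{\cite[Sec.5]{BDG}, \cite[Cor.1.3]{Wo}; \cite{Bo} for $k=2$}]\label{lem: vino}
Let $F(\alpha)=\sum_{x=1}^B e(\alpha_1x+\dots+\alpha_kx^k)$. For each real $s>k(k+1)$, we have
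\[\int_{[0,1]^k} |F(\alpha)|^s\, d\alpha\ll_{k,s} B^{s-k(k+1)/2}.\]
\end{lem}

The second is Weyl's inequality, also without a factor $B^\e$.

\begin{lem}[{\cite[Lem.4.4]{GT}}]\label{lem: weyl}
There is a constant $A=A(k)\geq 1$ with the following property. Let $P$ be a real polynomial of degree $k$, with leading coefficient $\alpha$, and let $0<\delta\leq 1$. If $|\sum_{x=1}^B e(P(x))|\geq \delta B$, then some integer $h$ satisfies
\[1\leq h\leq A\delta^{-A}, \qquad \|h\alpha\|\leq A\delta^{-A}B^{-k}.\]
\end{lem}

The third is Hua's bound for complete sums.

\begin{lem}[{\cite[Thm.7.1]{Va}}]\label{lem: hua}
If $f$ is admissible modulo $r$, then
\[\sum_{x=1}^r e_r(f(x))\ll_{k,\e} r^{1-1/k+\e}.\]
\end{lem}

\subsection{Sumsets} The following criterion covers all our needs.

\begin{lem}\label{lem: cover}
Let $A_1,\dots,A_s$ be non-empty subsets of $\Z/p^\gamma\Z$. Assume that
\begin{align}\label{eq: cover}
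\sum_{i=1}^s \big(|A_i \bmod p^j|-1\big)\geq p^j-1 \qquad \textrm{for } j=1,\dots,\gamma.
\end{align}
Then $A_1+\dots+A_s=\Z/p^\gamma\Z$.
\end{lem}

\begin{proof}
If not, the stabilizer of the sumset is $p^j\Z/p^\gamma\Z$ for some $1\leq j\leq \gamma$. The image of the sumset in $\Z/p^j\Z$ is then a proper subset with trivial stabilizer. Kneser's theorem \cite[Ch.4]{Na} says that such a sumset has at least $1+\sum_i(|A_i \bmod p^j|-1)$ elements. This contradicts \eqref{eq: cover}.
\end{proof}

Let us say that a subset of $\Z_p$ has a \emph{step} $a$ if two of its elements have a difference of valuation exactly $a$.

\begin{cor}\label{cor: step}
Let $0\leq a\leq b$ and $s=p^{b-a}-1$. Assume that $X\subseteq \Z_p$ contains a coset of $p^b\Z_p$, and that each of $A_1,\dots,A_s\subseteq \Z_p$ has a step $a$. Then $X+A_1+\dots+A_s$ contains a coset of $p^a\Z_p$.
\end{cor}

\begin{proof}
Up to translation, $A_i$ contains $\{0,p^au_i\}$ for some unit $u_i$. Apply Lemma~\ref{lem: cover} to the subsets $\{0,u_i\}$ of $\Z/p^{b-a}\Z$.
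\end{proof}

\subsection{Lifting} We use Hensel's lemma in the following form. Let $g\in \Z_p[x]$ and $y\in \Z_p$ satisfy $v(g'(y))\leq D$. Then each element of $g(y)+p^{2D+1}\Z_p$ equals $g(z)$ for some $z\in \Z_p$ with $v(g'(z))\leq D$.

Recall also that, if $v(d)=\tau$, then the $d$-th powers in $\Z_p$ contain $1+p^{\tau+1}\Z_p$ for odd $p$, and $1+2^{\tau+2}\Z_2$ for $p=2$.

\section{Weyl sums}\label{sec: weyl}
\begin{datum}
$f$ is admissible modulo $q$, and $B$ is a positive integer with $B^k\geq q$.
\end{datum}

For $a\in \Z/q\Z$ we put
\[W(a)=\sum_{x=1}^B e_q(af(x)), \qquad r(a)=\frac{q}{\gcd(a,q)}.\]
Thus $r(a)$ is the order of the additive character $t\mapsto e_q(at)$. The single term $W(0)=B$ already accounts, up to a constant, for the high moments of this family.

\begin{lem}\label{lem: moment}
For each real $s>k(k+1)$, we have
\[\sum_{a\in \Z/q\Z} |W(a)|^s\ll_{k,s} B^s.\]
\end{lem}

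\begin{proof}
Write $f=c_0+c_1x+\dots+c_kx^k$ and $\beta_a=(ac_1/q,\dots,ac_k/q)$. With $F$ as in Lemma~\ref{lem: vino}, we have $|W(a)|=|F(\beta_a)|$.

Let $K_j$ be a de la Vall\'ee Poussin kernel whose Fourier coefficients equal $1$ on $[-B^j,B^j]$. Being a combination of two Fej\'er kernels, it satisfies
\[|K_j(t)|\ll B^j\,(1+B^j\|t\|)^{-2}.\]
Put $K(\alpha)=K_1(\alpha_1)\cdots K_k(\alpha_k)$. Then $F=F*K$ and $\int |K|\ll 1$, so H\"older's inequality gives
\[|F(\beta_a)|^s\ll \int_{[0,1]^k} |F(\alpha)|^s\: |K(\beta_a-\alpha)|\, d\alpha.\]
Since $c_k$ is coprime to $q$, the points $ac_k/q$ are at mutual distance at least $1/q\geq B^{-k}$ modulo $1$. Hence, uniformly in $\alpha$,
\[\sum_a |K(\beta_a-\alpha)|\ll B^{k(k+1)/2}\sum_a \big(1+B^k\|ac_k/q-\alpha_k\|\big)^{-2}\ll B^{k(k+1)/2}.\]
Now sum over $a$, and apply Lemma~\ref{lem: vino}.
\end{proof}

An individual sum can only be large if the character has small order, or if $B^k/q$ is small.

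\begin{lem}\label{lem: point}
There is a constant $0<\eta=\eta(k)\leq 1$ such that
\[W(a)\ll_k B\: \min\{r(a),\, B^k/q\}^{-\eta}.\]
\end{lem}

\begin{proof}
Let $|W(a)|=\delta B$, with $\delta>0$. By admissibility, the leading coefficient $\alpha$ of $af/q$ has denominator exactly $r(a)$. Take $h$ as in Lemma~\ref{lem: weyl}. If $r(a)$ divides $h$, then $r(a)\leq A\delta^{-A}$. If not, then $\|h\alpha\|\geq 1/q$, and so $B^k/q\leq A\delta^{-A}$. The claim follows with $\eta=1/A$.
\end{proof}

\section{Counting solutions}\label{sec: count}
\begin{datum}
The congruence \eqref{eq: main} is admissible, and $n\geq n_0$.
\end{datum}

We write $N$ for the number of solutions modulo $q$, and $N(\cB)$ for the number of solutions in a cube $\cB$.

\begin{defn}
The \emph{singular series} of \eqref{eq: main} is $\fS=N/q^{n-1}$.
\end{defn}

\begin{prop}\label{prop: count}
Let $\theta=\eta/(8k)$. For each cube $\cB$ of side $B\geq q^{1/k}$, we have
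\[\frac{q\, N(\cB)}{B^n}=\fS+O_{k,n}\big((q/B^k)^\theta\big).\]
\end{prop}

\begin{proof}
Translating the variables preserves admissibility, as well as $N$. So we may assume that $\cB=[1,B]^n$. Let $W_i$ be the Weyl sum attached to $f_i$, and put
\[S_i(a)=\frac{1}{q}\sum_{x=1}^q e_q(af_i(x)).\]
By orthogonality,
\[\frac{q\,N(\cB)}{B^n}=\sum_{a\in \Z/q\Z} e_q(-ac)\prod_{i=1}^n \frac{W_i(a)}{B}.\]
Let $R$ be any number with $1\leq R\leq (B^k/q)^{1/(4k)}$. Then $R\leq B^k/q$ and $R^4\leq B$. We split the sum according to the size of $r(a)$.

There are at most $R^2$ values of $a$ with $r(a)\leq R$. For each of them, the function $x\mapsto e_q(af_i(x))$ has period at most $R$, and so $W_i(a)/B=S_i(a)+O(R/B)$. These values of $a$ therefore contribute $\fS_R+O(R^3/B)$, where
\[\fS_R=\sum_{r(a)\leq R} e_q(-ac)\prod_{i=1}^n S_i(a).\]
For the remaining values, note that $n-\frac12>k(k+1)$. Lemmas~\ref{lem: moment} and~\ref{lem: point} give, for each $i$,
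\[\sum_{r(a)>R} |W_i(a)|^n\ll (BR^{-\eta})^{1/2}\sum_{a} |W_i(a)|^{n-1/2}\ll B^nR^{-\eta/2}.\]
By H\"older's inequality, they contribute $O(R^{-\eta/2})$. As $R^3/B\leq R^{-1}$, we obtain
\begin{align}\label{eq: trunc}
\frac{q\,N(\cB)}{B^n}=\fS_R+O(R^{-\eta/2}).
\end{align}

Now take $R=(B^k/q)^{1/(4k)}$. The same $R$ is allowed for the cube $[1,qB]^n$, which contains exactly $NB^n$ solutions. For that cube, \eqref{eq: trunc} reads $\fS=\fS_R+O(R^{-\eta/2})$. Subtracting the two relations completes the proof.
\end{proof}

It remains to rule out a singular series that is positive but very small. This could happen if all the solutions modulo a high prime power were nearly singular. The next section provides the means of moving away from a singular solution.

\section{Diagonal equations of mixed degrees}\label{sec: mixed}
Near a given point, each $f_i$ behaves like a monomial. The degree of that monomial depends on $i$, and its coefficient need not be a unit.

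\begin{thm}\label{thm: mixed}
Let $n\geq n_0$, let $c_1,\dots,c_n\in \Q_p^\times$, and let $1\leq k_1,\dots,k_n\leq k$. Then the equation
\[c_1z_1^{k_1}+\dots+c_nz_n^{k_n}=0\]
has a non-zero solution in $\Q_p^n$.
\end{thm}

\begin{proof}
We are free to discard variables, by setting them equal to $0$. If some $k_i=1$ the claim is clear, so we assume that all $k_i\geq 2$. Put $w=2$ for odd $p$, and $w=4$ for $p=2$.

Firstly, we reduce to the case of more than $k^2$ variables, all of degree between $w$ and $k$. This is only needed for $p=2$. Every $2$-adic unit is a cube, so two cubic terms whose coefficients have the same valuation modulo $3$ already provide a solution. We may thus assume that there are at most three cubic terms, and we discard them. If $k\leq 3$, we are left with a quadratic form in at least five variables, and such a form is isotropic over $\Q_2$. If $k\geq 4$, we substitute $z_i^2$ for $z_i$ in each quadratic term. At least $n_0-3>k^2$ variables remain, as desired.

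Secondly, we normalize the coefficients. For $t\in \Z$, let $m_t$ be the number of indices $i$ with $v(c_i)\equiv t$ modulo $k_i$. The sequence $(m_t)$ is periodic, and its mean is $\mu=\sum_i 1/k_i>k$. The partial sums of $(m_t-\mu)$ are periodic as well. Starting right after a place where they are minimal, we find $t_0$ such that
\[m_{t_0}+\dots+m_{t_0+j-1}\geq j\mu>jk \qquad \textrm{for all } j\geq 1.\]
After dividing the equation by $p^{t_0}$, we may assume that $t_0=0$. As $k_i\geq w$, no index is counted by two of $m_0,\dots,m_{w-1}$. If $i$ is counted by $m_t$, where $0\leq t<w$, then we rescale $z_i$ by a power of $p$ so that $v(c_i)=t$, and we say that $z_i$ has \emph{level} $t$. The other variables are discarded. Thus, for $1\leq j\leq w$, at least $jk+1$ variables have level less than $j$.

Thirdly, we solve the equation. Among the variables of level $0$, let $z_1$ be one for which $\tau=v(k_1)$ is least. Note that $p^\tau\leq k$. Put $\gamma=\tau+1$ for odd $p$, and $\gamma=\tau+2$ for $p=2$. For $i\neq 1$, let $A_i$ be the set of values of $c_iz^{k_i}$ modulo $p^\gamma$, as $z$ runs over $\Z_p$. We claim that these sets satisfy \eqref{eq: cover}. Write $\Sigma_j$ for the left-hand side of \eqref{eq: cover}. Each variable of level less than $j$, other than $z_1$, contributes at least $1$. Hence
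\[\Sigma_j\geq \min\{j,w\}\, k.\]

Let $p=2$, so that $k\geq 4$. For $j\leq 4$ we have $\Sigma_j\geq 4j\geq 2^j$. For $4<j\leq \gamma$ we have $\Sigma_j\geq 4k\geq 2^{\tau+2}\geq 2^j$.

Let $p$ be odd. For $j\leq \tau$ we have $\Sigma_j\geq k\geq p^j$. Consider $j=\tau+1$. If $z_i$ has level $0$, then $p^\tau$ divides $k_i$, and so
\[|A_i \bmod p|-1=\frac{p-1}{\gcd(k_i,p-1)}\geq \frac{(p-1)p^\tau}{k}.\]
Thus $k$ variables of level $0$ contribute at least $(p-1)p^\tau$ to $\Sigma_j$. This is enough if $\tau=0$. If $\tau\geq 1$, then $j\geq 2$, and there are $k$ further variables of level less than $j$. They contribute at least $k\geq p^\tau$, whence $\Sigma_j\geq p^{\tau+1}$. The claim is proved.

By Lemma~\ref{lem: cover}, there are $z_i\in \Z_p$ with $\sum_{i\neq 1} c_iz_i^{k_i}\equiv -c_1$ modulo $p^\gamma$. Then $-c_1^{-1}\sum_{i\neq 1} c_iz_i^{k_i}$ lies in $1+p^\gamma\Z_p$, so it equals $z_1^{k_1}$ for some unit $z_1$.
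\end{proof}

\begin{notes}
When all the degrees equal $k$, Davenport and Lewis \cite{DL} showed that $k^2+1$ variables suffice. The normalization by levels is theirs.
\end{notes}

\section{The singular series}\label{sec: series}
With $n_0$ variables, every value that is attained is also attained at a point which is non-singular in a uniform way.

\begin{lem}\label{lem: smooth}
For each prime $p$ there is an integer $D_p\geq 0$, depending only on $p$ and $k$, with the following property. Let $f_1,\dots,f_{n_0}\in \Z_p[x]$ have degree $k$ and unit leading coefficients, and let $x\in \Z_p^{n_0}$. Then some $y\in \Z_p^{n_0}$ satisfies
\[\sum_i f_i(y_i)=\sum_i f_i(x_i), \qquad \min_i v(f_i'(y_i))\leq D_p.\]
\end{lem}

\begin{proof}
The tuples $(f_1,\dots,f_{n_0};x)$ form a compact space, a product of copies of $\Z_p$ and $\Z_p^\times$. Let $U_D$ be the set of tuples for which the conclusion holds with the bound $D$. By Hensel's lemma, membership in $U_D$ only depends on the tuple modulo $p^{2D+1}$. So the sets $U_D$ are open, and they increase with $D$. By compactness, it suffices to show that each tuple lies in one of them.

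Fix a tuple, and put $g_i(z)=f_i(x_i+z)-f_i(x_i)$. This is a non-zero polynomial; let $c_iz^{k_i}$ be its lowest term. Then $1\leq k_i\leq k$. By Theorem~\ref{thm: mixed}, the equation $\sum_i c_iz_i^{k_i}=0$ has a solution with, say, $z_1\neq 0$. Put $w_i=k!/k_i$. The equation is preserved by the scalings $z_i\mapsto p^{tw_i}z_i$, so we may assume that all $z_i\in \Z_p$.

For $t\geq 1$, the polynomial
\[g_{i,t}(z)=p^{-t\,k!}\,g_i(p^{tw_i}z)\]
has coefficients in $\Z_p$, and it is congruent to $c_iz^{k_i}$ modulo $p^t$. Let $d=v(k_1c_1z_1^{k_1-1})$, and take $t=2d+1$. Then $v(g_{1,t}'(z_1))=d$, and $\sum_i g_{i,t}(z_i)\equiv 0$ modulo $p^{2d+1}$. By Hensel's lemma, we can modify $z_1$ so that
\[\sum_i g_{i,t}(z_i)=0, \qquad g_{1,t}'(z_1)\neq 0.\]
The point $y$ given by $y_i=x_i+p^{tw_i}z_i$ then satisfies $\sum_i f_i(y_i)=\sum_i f_i(x_i)$ and $f_1'(y_1)\neq 0$.
\end{proof}

\begin{prop}\label{prop: gap}
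Assume \eqref{eq: main} is admissible, and $n\geq n_0$. Then the following hold.
\begin{itemize}
\item[(i)] (Gap) Either $\fS=0$, or $\fS\gg_{k,n} 1$.
\item[(ii)] (Periodicity) There is a positive integer $Q=Q(k)$ such that, when $n=n_0$, the solubility of \eqref{eq: main} is unaffected by adding a multiple of $Q$ to $c$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By the Chinese remainder theorem, $\fS=\prod_{p^m\| q} \fS(p^m)$, where $\fS(p^m)$ is the singular series of the same congruence taken modulo $p^m$. Expanding in additive characters, and grouping them by order, we have
\[\fS(p^m)=1+\sum_{j=1}^m\: \sum_{a\in (\Z/p^j\Z)^\times} e_{p^j}(-ac)\prod_{i=1}^n \frac{1}{p^j}\sum_{x=1}^{p^j} e_{p^j}(af_i(x)).\]
Since $n/k>3$, Lemma~\ref{lem: hua} bounds each product by $O_{k,n}(p^{-3j})$. Thus $\fS(p^m)=1+O_{k,n}(p^{-2})$. There is, then, a bound $p_0=p_0(k,n)$ such that
\begin{align}\label{eq: large}
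\fS(p^m)\geq 1-p^{-3/2} \qquad \textrm{for } p>p_0.
\end{align}

Now let $p\leq p_0$, and assume that the congruence is soluble modulo $p^m$. Apply Lemma~\ref{lem: smooth} to the first $n_0$ coordinates of a solution. We get a solution $y\in \Z_p^n$ of the congruence modulo $p^m$ with, say, $v(f_1'(y_1))\leq D_p$. By Hensel's lemma, each $(z_2,\dots,z_n)$ congruent to $(y_2,\dots,y_n)$ modulo $p^{2D_p+1}$ can be completed to a solution. Therefore
\[\fS(p^m)\geq p^{-(2D_p+1)(n-1)}.\]
Multiplying these bounds, together with \eqref{eq: large}, gives the claim.

(ii) Take $Q=\prod_{p\leq p_0} p^{2D_p+1}$, where $p_0=p_0(k,n_0)$. For $p>p_0$, the congruence modulo $p^m$ is soluble for every $c$, by \eqref{eq: large}. For $p\leq p_0$ dividing $q$, Lemma~\ref{lem: smooth} and Hensel's lemma show that the set of values of $\sum_i f_i(x_i)$ on $\Z_p^{n_0}$ is a union of cosets of $p^{2D_p+1}\Z_p$.
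\end{proof}

The additive error in Proposition~\ref{prop: count} now turns into a relative one.

\begin{thm}\label{thm: equi}
Assume \eqref{eq: main} is admissible, and $n\geq n_0$. For each cube $\cB$ of side $B\geq q^{1/k}$, we have
\[N(\cB)=N\:(B/q)^n\:\Big(1+O_{k,n}\big((q/B^k)^\theta\big)\Big).\]
\end{thm}

\begin{proof}
If $N=0$, then both sides vanish. Otherwise, combine Proposition~\ref{prop: count} and Proposition~\ref{prop: gap}(i).
\end{proof}

For the existence of a solution, the dependence on $n$ can be removed.

\begin{thm}\label{thm: exist}
There is a constant $C=C(k)$ with the following property. If \eqref{eq: main} is admissible and soluble, and $n\geq n_0$, then every cube of side $B\geq Cq^{1/k}$ contains a solution.
\end{thm}

\begin{proof}
Theorem~\ref{thm: equi} provides such a constant for $n=n_0$. We may assume that $C\geq Q$, with $Q$ as in Proposition~\ref{prop: gap}(ii).

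Let $n>n_0$, and let $x$ be a solution. As $B\geq Q$, for each $i>n_0$ we can pick $y_i\equiv x_i$ modulo $Q$ in the $i$-th interval of the cube. By periodicity, the congruence
\[\sum_{i\leq n_0} f_i(y_i)\equiv c-\sum_{i>n_0} f_i(y_i) \pmod q\]
is soluble in $y_1,\dots,y_{n_0}$. By the case $n=n_0$, it is soluble in the prescribed intervals.
\end{proof}

\section{Congruences in fewer variables}\label{sec: example}
Admissible congruences can behave, near a point, like anisotropic $p$-adic forms. For this reason, Theorem~\ref{thm: exist} needs quadratically many variables.

\begin{prop}\label{prop: example}
Let $p$ be an odd prime with $4(p-1)\leq k$, and let $1\leq n\leq (p-1)^2$. For infinitely many $q$, there is a soluble standard congruence of degree $k$ in $n$ variables which has no solution with $1\leq x_1,\dots,x_n<q^{4/k}$.
\end{prop}

\begin{proof}
Put $z=x^{p-1}$. For $0\leq \ell\leq p-2$, consider the monic polynomial of degree $k$
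\[h_\ell(x)=3z^2-2z^3+z(1-z)^2\big(p^\ell+x^{k-4(p-1)}z\big).\]
If $p\nmid x$, then $z\equiv 1$ modulo $p$. As $3z^2-2z^3=1-(1-z)^2(1+2z)$, we get $h_\ell(x)\equiv 1$ modulo $p^2$. If $p\mid x$ and $x\neq 0$, then $v(z)\geq p-1>\ell$, and so
\begin{align}\label{eq: near}
h_\ell(x)\in p^{\ell+(p-1)v(x)}\,(1+p\Z_p).
\end{align}
In particular, $h_\ell(x)\equiv 0$ modulo $p^2$ whenever $p\mid x$. Thus $h_\ell$ is standard modulo any power of $p$.

Choose $f_1,\dots,f_n$ among the $h_\ell$, using each one at most $p-1$ times. Take $c=0$ and $q=p^{(p-1)t}$, where $t\geq 1$. The origin is a solution. Let $x$ be a solution with positive coordinates.

Modulo $p^2$, the sum $\sum_i f_i(x_i)$ counts the coordinates that are coprime to $p$. Since $p^2\mid q$ and $n<p^2$, there are none. So \eqref{eq: near} applies to every term. The terms of least valuation all have the same $\ell$, so there are at most $p-1$ of them, and they cannot cancel. Hence each term has valuation at least $(p-1)t$. As $\ell<p-1$, this forces $v(x_i)\geq t$. We conclude that $x_i\geq p^t=q^{1/(p-1)}\geq q^{4/k}$.
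\end{proof}

By the prime number theorem, we can take $(p-1)^2=(\frac{1}{16}-o(1))k^2$.

\section{The Waring number}\label{sec: waring}
\begin{datum}
$p$ is a prime, and $\nu=v(k!)$. All polynomials $f$, $f_i$ are standard modulo $p$.
\end{datum}

Recall that $(p-1)\nu\leq k-1$. For $p=2$ we have $\nu=k-s(k)$. In that case $\kappa=\nu+1$ if $k$ is a power of $2$, and $\kappa=\nu\leq k-2$ otherwise. In particular,
\begin{align}\label{eq: kappa}
2^\kappa\geq \frac{2^k}{k+1}.
\end{align}

In view of Corollary~\ref{cor: step}, we look for steps in the value set $f(\Z_p)$. Each of the numbers
\[j_t=\min_{x\in \Z}\: v\big(f(x+p^t)-f(x)\big), \qquad t=0,1,2,\dots\]
is such a step.

\begin{lem}\label{lem: steps}
The following hold:
\begin{itemize}
\item[(i)] $j_0=0$, and $t\leq j_t\leq \nu+t$;
\item[(ii)] $j_{t+1}\leq j_t+\lceil k/((p-1)p^t)\rceil$;
\item[(iii)] if $p=2$, then $j_1\leq \kappa$.
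\end{itemize}
\end{lem}

\begin{proof}
Let $T$ be the shift $g(x)\mapsto g(x+1)$, and let $u$ be the leading coefficient of $f$.

(i) We have $j_0=0$ since $f$ is non-constant modulo $p$, and $j_t\geq t$ since $f$ has integer coefficients. The constant $(T-1)^{k-1}(T^{p^t}-1)f=p^tk!\,u$ is divisible by $p^{j_t}$, so $j_t\leq \nu+t$.

(ii) Put $d=j_{t+1}-j_t$ and $h=\lceil k/((p-1)p^t)\rceil$. We may assume that $d>0$. The polynomial $g=p^{-j_t}(T^{p^t}-1)f$ takes integer values, not all divisible by $p$. Let $\Phi$ be the $p^{t+1}$-th cyclotomic polynomial. Then
\[(T-1)^kg=0, \qquad \Phi(T)g=p^{-j_t}(T^{p^{t+1}}-1)f\equiv 0 \pmod{p^d},\]
where the congruence is one of functions on $\Z$. In the cyclotomic ring $\Z[T]/(\Phi)$, the elements $p$ and $(T-1)^{(p-1)p^t}$ generate the same ideal. So $p^h$ belongs to the ideal of $\Z[T]$ generated by $\Phi$ and $(T-1)^k$. It follows that $p^hg\equiv 0$ modulo $p^d$, whence $d\leq h$.

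(iii) If $k$ is a power of $2$, this is part (ii) with $t=0$. Otherwise $\nu\leq k-2$. Modulo $2^{j_1}$, the function $f$ has period $2$, so it has the form $\alpha+\beta(1-(-1)^x)/2$ with $\alpha,\beta\in \Z$. Applying $(T-1)^k$, we find that $2^{j_1}$ divides $k!\,u\pm 2^{k-1}\beta$. This integer has valuation $\nu=\kappa$.
\end{proof}

\begin{lem}\label{lem: coset}
Let $t_0\geq 1$ be the least integer with $p^{t_0}\geq k$, and put $J=\nu+t_0$. Then $f_1(\Z_p)+\dots+f_k(\Z_p)$ contains a coset of $p^J\Z_p$.
\end{lem}

\begin{proof}
The constant $(T-1)^{k-1}f_1'$ has valuation $\nu$, so $v(f_1'(x))\leq \nu$ for some $x\in \Z$. By Hensel's lemma, $f_1(\Z_p)$ contains a coset of $p^{2\nu+1}\Z_p$. If $J\geq 2\nu+1$, we are done.

Otherwise, apply Lemma~\ref{lem: steps} to any $f_i$. From $t=t_0$ onwards, the sequence $(j_t)$ starts at or below $J$, rises by at most $1$ at a time, and is unbounded. So every integer $a\geq J$ is a step of $f_i(\Z_p)$. By Corollary~\ref{cor: step}, we can descend from $2\nu+1$ to $J$ at the cost of $p-1$ value sets per unit. The total cost is $(p-1)(\nu+1-t_0)\leq (p-1)\nu\leq k-1$.
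\end{proof}

\begin{thm}\label{thm: waring}
We have $G(k)\geq 2^\kappa-1$ for all $k\geq 2$, and $G(k)\leq 2^\kappa+3k$ for all $k\geq 100$.
\end{thm}

\begin{proof}
For the lower bound, we start from Hua's polynomial
\[H(x)=\sum_{j=1}^\kappa (-2)^{j-1}\binom{x}{j}.\]
Its coefficients lie in $\Z_2$. By the binomial theorem, $H(x)\equiv (1-(-1)^x)/2$ modulo $2^\kappa$. If $k$ is a power of $2$, then $H$ has degree $k$, and its leading coefficient is a $2$-adic unit. If not, then $\kappa<k$, and we add to $H$ the monic polynomial $x(x-1)\cdots(x-k+1)$. The values of the latter are multiples of $k!$, hence of $2^\kappa$.

In both cases, reducing the coefficients modulo $q=2^\kappa$ yields a standard polynomial whose only values modulo $q$ are $0$ and $1$. It takes $2^\kappa-1$ such values to represent $-1$.

For the upper bound, let $k\geq 100$ and $n=2^\kappa+3k$. By the Chinese remainder theorem, it suffices to show that $f_1(\Z_p)+\dots+f_n(\Z_p)=\Z_p$ for each prime $p$ and all $f_i$ standard modulo $p$. By Lemma~\ref{lem: coset}, the first $k$ summands give a coset of $p^J\Z_p$. We have $2^\kappa+2k$ summands left, and each of them has a step $0$.

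Assume $p>k$. Then $J=1$. Each $f_i$ takes at least $\max\{2,p/k\}\geq 1+p/(2k)$ values modulo $p$. By Lemma~\ref{lem: cover}, $2k$ further summands are enough.

Assume $3\leq p\leq k$. By Corollary~\ref{cor: step}, $p^J-1$ further summands are enough. Now
\[p^J\leq pk\cdot p^{k/(p-1)}\leq k^2\,3^{k/2}\leq 2^\kappa,\]
by \eqref{eq: kappa} and the inequality $(2/\sqrt3)^k\geq k^2(k+1)$, valid for $k\geq 100$.

Assume, finally, that $p=2$. Then $\kappa\leq J$, and $2^J\leq 2k\cdot 2^\kappa$. Given one of the remaining polynomials, let $t$ be the last index with $j_t\leq \kappa$. By Lemma~\ref{lem: steps}, we have $t\geq 1$ and $\kappa<j_{t+1}\leq j_t+\lceil k/2\rceil$. So each remaining summand has a step between $\kappa-k/2$ and $\kappa$. By pigeonhole, at least $2^\kappa/k$ of them share such a step, say $a$. Moreover, \eqref{eq: kappa} gives
\[2^{J-a}\leq 2k\cdot 2^{\kappa-a}\leq 2k\cdot 2^{k/2}\leq 2^\kappa/k.\]
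We apply Corollary~\ref{cor: step} twice. We descend from $J$ to $a$ using $2^{J-a}-1$ summands with step $a$, and then from $a$ to $0$ using any $2^a-1$ other summands. The number of summands used is less than $2^{J-a}+2^a$. This is at most $2k+2^\kappa$ if $a=\kappa$, and at most $2^\kappa/k+2^{\kappa-1}\leq 2^\kappa$ if $a<\kappa$. So there are enough summands in both cases.
\end{proof}

\begin{cor}\label{cor: final}
Let $k\geq 8$, and let $C$ be as in Theorem~\ref{thm: exist}. Every standard congruence of degree $k$ in $n$ variables has a solution in every cube of side $B\geq Cq^{1/k}$ if and only if $n\geq G(k)$.
\end{cor}

\begin{proof}
The condition $n\geq G(k)$ is necessary by definition. Conversely, we have $G(k)\geq 2^\kappa-1\geq n_0$. The last inequality follows from \eqref{eq: kappa} for $k\geq 11$, and it is checked directly for $k=8,9,10$, where $\kappa=8,7,8$. So a standard congruence in $n\geq G(k)$ variables is soluble, and Theorem~\ref{thm: exist} applies to it.
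\end{proof}

\begin{notes}
The periods of a polynomial modulo prime powers are also the main tool in Mit'kin's bounds, see \cite[Sec.3]{CKOSW}. Lemma~\ref{lem: steps}(ii) is in the spirit of the divisibility results for differences of periodic functions in \cite{Wi}.

Theorem~\ref{thm: exist} can be combined with any other criterion for solubility. By \cite[Thm.3.1]{CKOSW}, $(k-1)2^{k+1}$ variables suffice at the scale $q^{1/k}$ for every $k\geq 2$. By \cite[Cor.4.5, Thm.4.6]{CKOSW}, $k^2+k+1$ variables suffice if $q$ is square-free, or if $q$ has no prime factor less than $k$.
\end{notes}

\end{document}
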